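# Channel Capacity and Reliability under Adaptive Sub-Nyquist Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear time-invariant Gaussian channel whose receiver may take $f_s$ linear samples per second. Chen, Goldsmith and Eldar proved that no right-invertible time-preserving sampler exceeds the water-filling rate of the best frequency set of measure $f_s$. They conjectured that right-invertibility is unnecessary. We prove their bound for every linear sampler, including adaptive ones that choose each measurement, and when to stop, as arbitrary functions of the earlier samples. The only condition on the channel is that its signal-to-noise ratio be integrable. For a hard sample budget we also determine the strong converse exponent, the error exponent above the critical rate and, under a mild regularity condition, the second-order coding rate. One nonadaptive sampler attains all of these limits.

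**Index Terms:** adaptive sampling, sub-Nyquist sampling, channel capacity, strong converse, channel dispersion, error exponents.

## I. Introduction

A receiver that cannot sample at the Nyquist rate must decide which part of the received waveform to measure. Existing capacity results require this decision to be independent of the waveform. A programmable front end, however, can examine its first samples, form a guess about the codeword, and retune its filters or sampling times. This paper determines whether doing so can improve communication.

### A. Related Work and Motivation

The capacity of Gaussian waveform channels is given by water-filling [5]. Chen, Eldar and Goldsmith [2] computed it under filter-bank and modulation-bank sampling. The closest result to ours is [1, Theorem 2], which bounds the capacity under all right-invertible time-preserving samplers, provided that the whitened impulse response decays as $O(|t|^{-1.5-\epsilon})$. A footnote in [1, Section III-A] conjectures that right-invertibility can be dropped. Later work treats samplers that do not know the channel [3], and lossy source coding under general bounded linear samplers [4]. None of these samplers reacts to the sample values.

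Adaptivity has been studied in estimation. For Gaussian priors it is known not to help [6]. For sparse signals it can help substantially [7], within limits given in [8]. Neither fact settles the coding problem, since a codebook is not Gaussian and can be designed to steer the sampler. An adaptive sampler also resembles a feedback loop, and feedback can increase the capacity of a colored Gaussian channel [9]. No-gain results are known for feedforward in Gaussian optical receivers [10] and for the second-order rate of parallel Gaussian channels with feedback [11]. Neither involves a budget on the number of measurements. We know of no earlier converse for the adaptive problem considered here.

The formulas we obtain for the dispersion and the exponents are those of classical Gaussian channels [5], [12]–[15], restricted to the best frequency set. What is new is that they bound all adaptive samplers.

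### B. Contributions and Organization

We strengthen [1, Theorem 2] in three ways.

- **Fewer hypotheses.** Right-invertibility, time preservation and the decay condition are all removed. This proves the conjecture in [1].
- **Adaptive samplers.** The bound holds for adaptive samplers, even when only the expected number of samples is constrained (Theorem 1).
- **Finer limits.** Under a hard sample budget, adaptivity improves neither the second-order rate, nor the strong converse exponent, nor the error exponent above the critical rate (Theorems 2 and 3).

Section II gives the model, Section III the results, and Section IV their implications. Proofs are in the appendices.

Signals are real and logarithms are natural. We write $\mu$ for Lebesgue measure, $[u]^+=\max(u,0)$, and $\Phi$ for the standard normal distribution function. The Rényi divergence is $D_\alpha(p\|q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}$, and $D=D_1$ is relative entropy. The symbols $\xi_0,\xi_1,\dots$ denote independent standard normal variables.

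## II. Sampled Channel Capacity

### A. System Model

The input $x$ is supported on $[-T,T]$. The output is $r=h*x+\eta$, where $\eta$ is stationary zero-mean Gaussian noise with spectral density $\mathcal S_\eta>0$. Both ends know the channel. Our only standing assumption is

$$\gamma(f):=\frac{|H(f)|^2}{\mathcal S_\eta(f)}\quad\text{satisfies}\quad 0<\|\gamma\|_1<\infty. \tag{1}$$

Let $g=\mathcal F^{-1}(H/\sqrt{\mathcal S_\eta})$. The map $\mathcal G:x\mapsto g*x$ from $\mathcal L_2[-T,T]$ to $\mathcal L_2(\mathbb R)$ is Hilbert–Schmidt. Hence there are an orthonormal basis $\{v_j\}$ and an orthonormal family $\{u_j\}$ with

$$\mathcal Gv_j=\sqrt{\lambda_j}\,u_j,\qquad \lambda_1\ge\lambda_2\ge\cdots,\qquad \sum_j\lambda_j=2T\|\gamma\|_1. \tag{2}$$

We write $s=\mathcal Gx$, $x_j=\langle x,v_j\rangle$ and $s_j=\sqrt{\lambda_j}\,x_j$.

A *sample* is a linear measurement $\int q(t)r(t)\,dt$ with finite noise variance. After whitening it equals $\langle a,s\rangle+Z(a)$, where $a\in\mathcal L_2(\mathbb R)$ is its *kernel* and $Z$ is unit white noise. This covers linear preprocessing followed by pointwise sampling.

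**Definition 1 (Adaptive Sampler).** An adaptive sampler has a random seed $U$ independent of $(x,Z)$. After seeing $U,y_1,\dots,y_{i-1}$, it either stops or selects a kernel $a_i$ and obtains the sample $y_i$. Both decisions are arbitrary Borel functions of what it has seen. The number of samples is $N$, and $y^N=(y_1,\dots,y_N)$.

The component of $a_i$ in the span of earlier kernels contributes a known combination of earlier samples, while the orthogonal component sees fresh noise. We may therefore discard redundant samples and apply Gram–Schmidt step by step. This gives the form that we use as the formal model:

$$y_i=\langle a_i,s\rangle+\xi_i,\qquad a_1,a_2,\dots\ \text{orthonormal on every sample path}. \tag{3}$$

**Example 1.** Let $b_0,\dots,b_{k^2}$ be orthonormal and let $s=(\log k)(i\,b_0+l\,b_i)$. Here $i$ and $l$ are independent and uniform on $\{1,\dots,k^2\}$ and $\{-k,\dots,k\}$. The covariance of $s$ has one eigenvalue at most $k^4\log^2k$, and the others are at most $\log^2k$. Two fixed samples thus yield at most $(2+o(1))\log k$ nats, for any signal with this covariance. An adaptive sampler reads $i$ along $b_0$ and then $l$ along $b_i$, obtaining $(3-o(1))\log k$ nats. The usual reduction to a Gaussian input of the same covariance therefore fails.

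### B. Sampling Rate Definition

We count samples per second of transmission and put $n=\lfloor 2Tf_s\rfloor$, assuming $n\ge1$. A sampler has *average rate* $f_s$ if $\mathbb EN\le2Tf_s$, and *peak rate* $f_s$ if $N\le n$. The count is unaffected by time warping inside the sampler, so no time-preservation condition is needed.

### C. Capacity Definition

Let $C_T(f_s,P)$ be the supremum of $\frac1{2T}I(x;U,y^N)$ over inputs and adaptive samplers with $\mathbb E\|x\|^2\le2TP$ and $\mathbb EN\le 2Tf_s$.

A *code* consists of $M$ equiprobable codewords with $\|x\|^2\le2TP$, an adaptive sampler of peak rate $f_s$, and a decoder acting on $(U,y^N)$. The sampler may depend on the codebook. Let $M^*(T,\epsilon)$ be the largest $M$ for which the average error probability can be at most $\epsilon$. Let $P_{\rm e}^*(T,R)$ be the infimum of the error probability when $M=\lceil e^{2TR}\rceil$.

## III. Main Results

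Fix $f_s,P>0$ and let $\gamma_*=\inf\{c>0:\mu\{\gamma>c\}\le f_s\}$. Choose a set $B_{\rm m}$ of measure $f_s$ with $\{\gamma>\gamma_*\}\subseteq B_{\rm m}\subseteq\{\gamma\ge\gamma_*\}$. Let $\nu_1$ solve $\int_{B_{\rm m}}[\nu_1-1/\gamma]^+df=P$, and define

$$C_{\rm u}=\frac12\int_{B_{\rm m}}[\log(\nu_1\gamma)]^+df,\qquad V=\frac12\int_{B_{\rm m}}\big[1-(\nu_1\gamma)^{-2}\big]^+df .$$

The quantity $C_{\rm u}$ is the bound of [1]. Finite-duration effects are measured by

$$\varepsilon_T=\|\gamma-\gamma*k_T\|_1+\frac1T,\qquad k_T(f)=\frac{\sin^2(2\pi Tf)}{2T\pi^2f^2}.$$

Since $k_T$ is the Fejér kernel, (1) implies $\varepsilon_T\to0$. If $\gamma$ has bounded variation, then $\|\gamma(\cdot+u)-\gamma\|_1=O(\min\{|u|,1\})$, and so $\varepsilon_T=O(T^{-1}\log T)$. This covers ideal band-limited channels. It also covers every channel admitted in [1], because the decay condition there gives $tg(t)\in\mathcal L_2$ and hence $\gamma'\in\mathcal L_1$.

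### A. Upper Bounds under Adaptive Sampling

#### 1) The Converse

**Theorem 1 (Converse).** *Assume (1). There is a constant $c=c(\gamma,f_s,P)$ such that, for every adaptive sampler and every input with $\mathbb E\|x\|^2\le2TP$ and $\mathbb EN<\infty$,*

$$\frac1{2T}I(x;U,y^N)\le C_{\rm u}+c\,\varepsilon_T+c\Big[\frac{\mathbb EN}{2T}-f_s\Big]^+ .$$

A sampling set of Beurling density $f_s$ has $2Tf_s+o(T)$ points in $[-T,T]$. Theorem 1 therefore contains [1, Theorem 2] and its conjectured extension.

To state the finer bounds, define for $\alpha,\nu>0$ and a gain $\lambda\ge0$

$$w=\max\{1,\nu\lambda\},\qquad \tau=1+\frac{w-1}{\alpha},\qquad \theta=1-\frac1\tau, \tag{4}$$

$$\varphi_\alpha(w)=\int_1^w\frac{u-1}{2u(u-1+\alpha)}\,du .$$

Inside frequency integrals we take $\lambda=\gamma(f)$, and a subscript $j$ means $\lambda=\lambda_j$. Let

$$C_\alpha=\min_{\nu>0}\Big\{\int_{B_{\rm m}}\varphi_\alpha(w)\,df+\frac{\alpha P}{2\nu}\Big\}. \tag{5}$$

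Denote the minimizer by $\nu_\alpha$, and let $R_\alpha=\frac12\int_{B_{\rm m}}\log w\,df$ at $\nu=\nu_\alpha$. Lemma 1 below shows that this notation agrees with $\nu_1$ and that $C_1=R_1=C_{\rm u}$. Finally, put

$$E_{\rm sp}(R)=\sup_{0<\alpha<1}\frac{1-\alpha}\alpha(C_\alpha-R),\qquad E_{\rm sc}(R)=\sup_{\alpha>1}\frac{\alpha-1}\alpha(R-C_\alpha),$$

and let $E_{\rm r}(R)$ be the first supremum restricted to $\frac12\le\alpha<1$.

**Theorem 2 (Converse for Codes).** *Assume (1).*

*(a) For $0<\epsilon<1$,*
$$\log M^*(T,\epsilon)\le2TC_{\rm u}+\sqrt{2TV}\,\Phi^{-1}(\epsilon)+o(\sqrt T)+O(T\varepsilon_T).$$

*(b) For $0<R<C_{\rm u}$, $\;P_{\rm e}^*(T,R)\ge e^{-2TE_{\rm sp}(R)-o(T)}$.*

*(c) For $R>C_{\rm u}$, $\;1-P_{\rm e}^*(T,R)\le e^{-2TE_{\rm sc}(R)+o(T)}$, and $E_{\rm sc}(R)>0$.*

#### 2) Approximate Analysis

The following picture is only motivation. For a fixed sampler, eigenvalue interlacing shows that the sampled channel is weaker than the $n$ best modes of $\mathcal G$. An adaptively sampled channel is not Gaussian, so that comparison is unavailable.

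Consider instead what the sampler leaves behind. Given the samples, the kernels are known, and the unmeasured part of a Gaussian waveform is again Gaussian. By interlacing, this part is at least as informative as the modes beyond the $n$th. Subtracting it from the whole waveform leaves at most the contribution of the best $n$ modes.

#### 3) Proof Sketch

i) We compare the output for each codeword with a Gaussian reference. The reference is generated by water-filling over *all* modes, including those that the optimal sampler discards.

ii) We bound the divergence in the unmeasured part from below on every sample path. The chain rule then gives Theorem 1.

iii) The same argument for Rényi divergences and tilted laws gives the exponents.

iv) For the second-order term, we show that a sampler can change the variance of the log-likelihood ratio only by giving up a comparable amount of its mean. A characteristic-function argument then gives a Gaussian upper bound.

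### B. Achievability

**Theorem 3 (Achievability).** *Assume (1). The nonadaptive sampler with kernels $u_1,\dots,u_n$ attains the information rate $C_{\rm u}-O(\varepsilon_T)$. With this sampler there are codes that attain the bounds in Theorem 2(a) and (c). For $0<R<C_{\rm u}$ there are codes with error probability at most $e^{-2TE_{\rm r}(R)+o(T)}$.*

Since $E_{\rm r}=E_{\rm sp}$ for $R\ge R_{1/2}$ by Lemma 1, we obtain the following.

**Corollary 1.** *Under (1), $C_T(f_s,P)\to C_{\rm u}$, and*

$$-\tfrac1{2T}\log P^*_{\rm e}(T,R)\to E_{\rm sp}(R)\qquad(R_{1/2}\le R<C_{\rm u}),$$

$$-\tfrac1{2T}\log\big(1-P^*_{\rm e}(T,R)\big)\to E_{\rm sc}(R)\qquad(R>C_{\rm u}).$$

*If $\varepsilon_T=o(T^{-1/2})$, in particular if $\gamma$ has bounded variation, then*

$$\log M^*(T,\epsilon)=2TC_{\rm u}+\sqrt{2TV}\,\Phi^{-1}(\epsilon)+o(\sqrt T).$$

## IV. Discussion

- **Decision-directed sampling.** Tentative decoding followed by retuning is an adaptive sampler. It cannot raise capacity above that of the alias-free filter banks in [1].
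- **Variable sampling effort.** Theorem 1 constrains only $\mathbb EN$. Stopping early on easy blocks and spending the savings on hard ones does not raise capacity.
- **Other linear channels.** Inequality (12) below uses only the singular value decomposition of $\mathcal G$, so it also applies to multi-antenna and time-varying channels. For $N\le n$, minimizing it over $\nu$ gives exactly the water-filling value of the $n$ best modes, with no asymptotics.
- **Scope.** The sampler learns about the waveform only through counted samples. Level-crossing samplers, which monitor the waveform continuously, are outside the model. So is feedback to the transmitter.

## V. Concluding Remarks

Water-filling over the best frequency set of measure $f_s$ is the capacity limit for all linear sampling, adaptive or not. The same set determines the dispersion and the exponents at all rates from $R_{1/2}$ upward. Below $R_{1/2}$ our bounds on the error exponent need not meet, as is already the case for the classical bounds without sampling. Whether adaptivity helps at those rates, or in the third-order term, is left open.

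## Appendix A: Proof of Theorem 1

### A. Two Auxiliary Facts

Both lemmas are proved in Appendix D.

**Lemma 1.** *The minimizer $\nu_\alpha$ in (5) is the unique root of $\nu\int_{B_{\rm m}}\theta\,df=\alpha P$. The functions $\nu_\alpha$, $C_\alpha$ and $R_\alpha$ are continuous, and $R_\alpha$ is strictly increasing and unbounded. Moreover, $C_1=R_1=C_{\rm u}$, $C_\alpha\to0$ as $\alpha\to0$, and $E_{\rm r}(R)=E_{\rm sp}(R)$ for $R\ge R_{1/2}$.*

**Lemma 2.** *Let $F\in C^2[1,\infty)$ satisfy $F(1)=0$ and $\|F\|_*:=|F'(1)|+\int_1^\infty|F''|<\infty$. Then*

$$\Big|\frac1{2T}\sum_{j\le n}F(w_j)-\int_{B_{\rm m}}F(w)\,df\Big|\le\max\{1,\|\gamma\|_1/f_s\}\,\nu\|F\|_*\,\varepsilon_T .$$

We apply Lemma 2 to $\varphi_\alpha$, $\log w$, $\theta$ and $\theta^2$. Their norms $\|\cdot\|_*$ are bounded locally uniformly in $\alpha$.

### B. The Unmeasured Part of the Waveform

Fix the seed, and suppose that $N\le n_0$ for some finite $n_0$. Let $\mathsf P_x$ be the law of $y^N$ given $x$.

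A *profile* is a nonincreasing sequence $\theta_j\in[0,1)$ with finitely many nonzero terms. For instance, (4) defines a profile with at most $2T\nu\|\gamma\|_1$ nonzero terms, by (2). The *reference law* $\mathsf Q$ of a profile is the law of $y^N$ when $s$ is replaced by a centered Gaussian signal, independent of the noise, with independent components of variance $\theta_j/(1-\theta_j)$ along the $u_j$. It does not depend on $x$.

Now fix $x$. We first reduce to finite dimension. Choose $k$ with $\theta_j=0$ for $j>k$, and let $\Pi$ be the projection onto $\mathcal V=\operatorname{span}\{u_1,\dots,u_k,s\}$. Replace $a_i$ by $(\Pi a_i,c_i)\in\mathcal V\oplus\mathbb R^{n_0}$, where $c_i$ lists the coordinates of $a_i-\Pi a_i$ in the Gram–Schmidt basis of $a_1-\Pi a_1,\dots,a_i-\Pi a_i$.

The new kernels are orthonormal, depend only on the past, and have the same inner products with $\mathcal V$. Thus $\mathsf P_x$ and $\mathsf Q$ are unchanged. Identify $\mathcal V\oplus\mathbb R^{n_0}$ with $\mathbb R^d$, taking $u_1,\dots,u_k$ as the first coordinate vectors. Sums of the form $\sum_jF(\theta_j)s_j^2$ are also unchanged.

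Let $J=\operatorname{diag}(\theta_1,\dots,\theta_d)$, and define laws for a vector $\mathbf r\in\mathbb R^d$ by

$$\bar{\mathsf P}_1=\mathcal N(s,I),\qquad\bar{\mathsf P}_0=\mathcal N(0,(I-J)^{-1}),\qquad \bar p_a\propto\bar p_1^{\,a}\,\bar p_0^{\,1-a}\quad(a\ge0).$$

The law $\bar{\mathsf P}_a$ is Gaussian with precision matrix $I-(1-a)J$. Run the sampler on $\mathbf r$ by setting $y_i=\langle a_i,\mathbf r\rangle$. When it stops, complete $a_1,\dots,a_N$ to an orthonormal basis by Gram–Schmidt on the coordinate vectors. Let $A_\perp$ have the added vectors as rows, and call $y'=A_\perp\mathbf r$ the *residual*.

**Lemma 3.** *The samples $y^N$ have law $\mathsf P_x$ under $\bar{\mathsf P}_1$ and law $\mathsf Q$ under $\bar{\mathsf P}_0$. Under $\bar{\mathsf P}_a$ and given $y^N$, the residual is Gaussian with precision $I-(1-a)A_\perp JA_\perp^\top$. The eigenvalues $\kappa_1\ge\dots\ge\kappa_{d-N}$ of $A_\perp JA_\perp^\top$ satisfy*

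$$\theta_{j+N}\le\kappa_j\le\theta_j . \tag{6}$$

*Proof.* Write $y=(y^N,y')\in\mathbb R^d$. Because $N$ is a stopping time, every basis vector $a_i$ is a function of $y_1,\dots,y_{i-1}$. So $\mathbf r\mapsto y$ is a bijection with inverse $y\mapsto\sum_iy_ia_i$.

This bijection preserves Lebesgue measure. Indeed, $a_1$ is constant, and for fixed $y_1$ the remaining coordinates define a map of the same kind on $a_1^\perp$. Induction on $d$ and Fubini's theorem give the claim.

Hence $y$ has density $\bar p_a(\sum_iy_ia_i)$. For $a=1$ this is proportional to $\prod_i\exp(-\frac12(y_i-\langle a_i,s\rangle)^2)$, which is the model (3). The same holds with any vector of $\mathcal V$ in place of $s$, and averaging over the reference signal gives the case $a=0$.

For fixed $y^N$, the density is $\bar p_a(\sum_{i\le N}y_ia_i+A_\perp^\top y')$, in which only $y'$ varies. It is therefore Gaussian in $y'$ with the stated precision. Finally, (6) is the Poincaré separation theorem for a compression of $J$ to codimension $N$ [17, Section 4.3]. ∎

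That Gaussian laws stay Gaussian under adaptive conditioning is a standard tool in average-case complexity; see [6]. Here we apply it to likelihood ratios.

For $a,b\ge0$, let $L_{ab}=\log(\bar p_a/\bar p_b)(\mathbf r)$, and let $\ell_{ab}$ be the log-likelihood ratio between the two corresponding laws of $y^N$. Put

$$\psi_{ab}(\theta)=\tfrac12(\varrho-1-\log\varrho),\qquad\varrho=\frac{1-(1-b)\theta}{1-(1-a)\theta}.$$

This is the relative entropy between centered normal laws with precisions $1-(1-a)\theta$ and $1-(1-b)\theta$. It vanishes at $\theta=0$ and is nondecreasing, because $\varrho$ moves monotonically away from $1$.

The difference $L_{ab}-\ell_{ab}$ is the conditional log-likelihood ratio of the residual. By Lemma 3, its conditional mean under $\bar{\mathsf P}_a$ is $\sum_j\psi_{ab}(\kappa_j)$ plus a nonnegative term due to the difference of the means. By (6), we obtain the basic identity

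$$\ell_{ab}=\mathbb E_a[L_{ab}\mid y^N]-\sum_{j>N}\psi_{ab}(\theta_j)-\Delta,\qquad\Delta=\Delta(y^N)\ge0 . \tag{7}$$

When $N=n$, write $D_{ab}=D(\bar{\mathsf P}_a\|\bar{\mathsf P}_b)-\sum_{j>n}\psi_{ab}(\theta_j)\ge0$. Then, under $\bar{\mathsf P}_a$,

$$\ell_{ab}=D_{ab}+S-\Delta,\qquad \mathbb E_aS=0,\qquad\operatorname{Var}_aS\le\operatorname{Var}_aL_{ab}, \tag{8}$$

where $S=\mathbb E_a[L_{ab}\mid y^N]-\mathbb E_aL_{ab}$.

### C. The Information Bound

For $w=1+\alpha(\tau-1)\ge1$, Gaussian integration gives

$$D_\alpha\big(\mathcal N(b,1)\,\|\,\mathcal N(0,\tau)\big)=\varphi_\alpha(w)+\frac{\alpha b^2}{2w}. \tag{9}$$

Explicitly, $\varphi_\alpha(w)=\frac{\log w-\alpha\log\tau}{2(1-\alpha)}$ for $\alpha\ne1$, and $\varphi_1(w)=\frac12(\log w-1+1/w)$. For the profile (4) we have $\lambda_j/w_j\le1/\nu$ for every $j$, so

$$\sum_j s_j^2/w_j\le\|x\|^2/\nu . \tag{10}$$

Take $\alpha=1$, so that $\psi_{10}(\theta_j)=\varphi_1(w_j)$. Taking expectations in (7) and using (9) and (10) gives

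$$D(\mathsf P_x\|\mathsf Q)\le\mathbb E\Big[\sum_{j\le N}\varphi_1(w_j)\,\Big|\,x\Big]+\frac{\|x\|^2}{2\nu}. \tag{11}$$

For each seed, $I(x;y^N)\le\mathbb E\,D(\mathsf P_x\|\mathsf Q)$. Since $U$ is independent of $x$, averaging over it yields

$$I(x;U,y^N)\le\mathbb E\sum_{j\le N}\varphi_1(w_j)+\frac{TP}{\nu}. \tag{12}$$

If $N$ is unbounded, apply (12) to $\min(N,n_0)$ and let $n_0\to\infty$. Mutual information is continuous along increasing $\sigma$-fields, so (12) still holds.

The sequence $\varphi_1(w_j)$ is nonincreasing. Therefore, whether $N\ge n$ or $N<n$,

$$\sum_{j\le N}\varphi_1(w_j)\le\sum_{j\le n}\varphi_1(w_j)+(N-n)\,\varphi_1(w_n).$$

Set $\nu=\nu_1$. By (2), $\lambda_n\le2\|\gamma\|_1/f_s$, so $\varphi_1(w_n)$ is bounded. Also $\mathbb EN-n\le1+[\mathbb EN-2Tf_s]^+$. Finally, Lemmas 1 and 2 give

$$D^*:=\sum_{j\le n}\varphi_1(w_j)+\frac{TP}{\nu_1}=2TC_{\rm u}+O(T\varepsilon_T). \tag{13}$$

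Substituting into (12) proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

Fix a seed whose error probability is no larger than the average. By taking extra samples and ignoring them, assume $N=n$. All estimates below are uniform over samplers and codewords.

We use a standard converse inequality (cf. [12]). Let the decoding sets be $\mathcal D_i$, and suppose that message $i$ produces the law $\mathsf W_i$. Assign it a reference $\mathsf Q_i$ from a list of $K$ probability laws. Splitting $\mathcal D_i$ according to the likelihood ratio, and using $\sum_i\mathsf Q_i(\mathcal D_i)\le K$, gives for every $\Gamma$

$$\frac1M\sum_i\mathsf W_i(\mathcal D_i)\le\max_i\mathsf W_i\Big[\log\frac{d\mathsf W_i}{d\mathsf Q_i}>\Gamma\Big]+\frac{Ke^\Gamma}M . \tag{14}$$

### A. The Second-Order Term

Use the profile (4) with $\alpha=1$ and $\nu=\nu_1$. Write $L=L_{10}$ and $\ell=\ell_{10}$, and work under $\bar{\mathsf P}_1$.

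**Step 1: Gaussian quadratic forms.** Substituting $\mathbf r=s+\xi$ gives

$$L-\mathbb EL=\sum_j\big[(1-\theta_j)s_j\xi_j-\tfrac12\theta_j(\xi_j^2-1)\big]. \tag{15}$$

Let $X=\sum_j[\zeta_j\xi_j-\frac12\kappa_j(\xi_j^2-1)]$ be any form of this type with $\kappa_j\in[0,1]$. Its variance is $\sigma^2=\sum_j(\zeta_j^2+\kappa_j^2/2)$. For $|\omega|\le\frac12$,

$$\log\mathbb Ee^{\mathrm i\omega X}=\sum_j\Big[\frac{\mathrm i\omega\kappa_j-\log(1+\mathrm i\omega\kappa_j)}2-\frac{\omega^2\zeta_j^2}{2(1+\mathrm i\omega\kappa_j)}\Big]=-\frac{\omega^2\sigma^2}2(1+\vartheta),$$

where $|\vartheta|\le|\omega|$. For $u\ge0$ we have $|e^{-u(1+\vartheta)}-e^{-u}|\le|\omega|ue^{-u/2}\le|\omega|$. Hence, whatever the value of $\sigma^2$,

$$\big|\mathbb Ee^{\mathrm i\omega X}-e^{-\omega^2\sigma^2/2}\big|\le|\omega| . \tag{16}$$

**Step 2: Trading variance against mean.** By (15), $\operatorname{Var}L=V_x+V_0$, where

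$$V_x=\tfrac12\sum_{j\le n}\theta_j^2+\sum_j(1-\theta_j)^2s_j^2,\qquad V_0=\tfrac12\sum_{j>n}\theta_j^2 .$$

Both are $O(T)$. Condition on $y^N$. After a common shift and rotation, the two residual laws in Lemma 3 are $\mathcal N(b,I)$ and $\mathcal N(0,\operatorname{diag}(1-\kappa_j)^{-1})$ for some vector $b$. Thus

$$2\Delta=\sum_j\big[2\psi_{10}(\kappa_j)-2\psi_{10}(\theta_{j+n})+(1-\kappa_j)b_j^2\big].$$

Moreover, $L-\mathbb E[L\mid y^N]$ is conditionally of the form (15), with $(\kappa,b)$ in place of $(\theta,s)$. Its conditional variance is $V_0+\chi$, where

$$\chi=\sum_j\big[\tfrac12(\kappa_j^2-\theta_{j+n}^2)+(1-\kappa_j)^2b_j^2\big].$$

The function $2\psi_{10}(\theta)-\theta^2/2=\sum_{l\ge3}\theta^l/l$ is increasing. So (6) gives $0\le\chi\le2\Delta$.

Let $G=S+\sqrt\chi\,\xi_0$, with $\xi_0$ independent of everything else. By (8),

$$\ell\le D_{10}+G-\sqrt\chi\,\xi_0-\chi/2\le D_{10}+G+\xi_0^2/2 . \tag{17}$$

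Applying (16) conditionally on $y^N$ shows that $\mathbb Ee^{\mathrm i\omega(L-\mathbb EL)}$ is within $|\omega|$ of

$$\mathbb E\big[e^{\mathrm i\omega S}e^{-\omega^2(V_0+\chi)/2}\big]=e^{-\omega^2V_0/2}\,\mathbb Ee^{\mathrm i\omega G}.$$

Applying (16) unconditionally shows that it is also within $|\omega|$ of $e^{-\omega^2(V_0+V_x)/2}$. Therefore

$$\big|\mathbb Ee^{\mathrm i\omega G}-e^{-\omega^2V_x/2}\big|\le2|\omega|e^{\omega^2V_0/2}.$$

Take $\omega$ to be a fixed multiple of $T^{-1/2}$. By Lévy's continuity theorem, $G/\sqrt{2TV}$ converges in law to $\mathcal N(0,1)$ along every sequence of samplers and codewords with $V_x/2T\to V$.

**Step 3: Codewords with another variance.** Define

$$c_0=\frac{2TP}{\nu_1}-\sum_j(1-\theta_j)s_j^2,\qquad c_1=\sum_{j\le n}\theta_j^2-\sum_j\theta_j(1-\theta_j)s_j^2 .$$

By (10), $c_0\ge0$. Direct substitution gives

$$D_{10}=D^*-\frac{c_0}2,\qquad V_x=\frac{2TP}{\nu_1}-\frac12\sum_{j\le n}\theta_j^2-c_0+c_1 .$$

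Fix $z\in\mathbb R$, and put $\Gamma=D^*+z\sqrt{2TV}$ and $\beta=T^{-1/5}$.

Suppose first that $\max\{c_0,|c_1|\}<2n\beta$. We have $P/\nu_1=\int_{B_{\rm m}}\theta\,df$ and $V=\int_{B_{\rm m}}(\theta-\theta^2/2)\,df$. Lemma 2 then gives $V_x=2TV+o(T)$. By Step 2 and (17),

$$\mathsf P_x[\ell>\Gamma]\le1-\Phi(z)+o(1).$$

This is uniform, because Step 2 applies to every sequence of such codewords.

For the remaining codewords, use the profiles $\theta_j^\pm=\theta_j\pm\beta\theta_j(1-\theta_j)$. These are valid profiles once $\beta\le\frac12$, and $1-\theta_j^\pm=(1-\theta_j)(1\mp\beta\theta_j)$. The inequality $-\log(1-u)\le u+u^2$ for $|u|\le\frac12$ gives

$$2\psi_{10}(\theta_j^\pm)\le2\psi_{10}(\theta_j)\pm\beta\theta_j^2+\beta^2 .$$

Consequently,

$$D_{10}^\pm\le D^*-\frac{c_0}2\pm\frac{\beta c_1}2+\frac{n\beta^2}2 .$$

Choose the sign for which $\pm c_1\le0$. Since $\max\{c_0,|c_1|\}\ge2n\beta$, we get $D_{10}^\pm\le D^*-n\beta^2/2$. This deficit has order $T^{3/5}$, while $\operatorname{Var}L^\pm=O(T)$ by (10) and (15). By (8) and Chebyshev's inequality, $\mathsf P_x[\ell^\pm>\Gamma]\to0$.

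**Step 4: Conclusion.** Apply (14) with these three references:

$$1-\epsilon\le1-\Phi(z)+o(1)+3e^\Gamma/M .$$

For every $z>\Phi^{-1}(\epsilon)$ this gives $\log M\le\Gamma+O(1)$. Together with (13), it proves (a).

### B. Rates above Capacity

For the profile (4), define

$$\Lambda(x)=\sum_{j\le n}\varphi_\alpha(w_j)+\frac\alpha2\sum_j\frac{s_j^2}{w_j}=D_\alpha(\bar{\mathsf P}_1\|\bar{\mathsf P}_0)-\sum_{j>n}\varphi_\alpha(w_j).$$

At $\nu=\nu_\alpha$, Lemma 2 and (10) give, locally uniformly in $\alpha$,

$$\Lambda(x)\le2TC_\alpha+o(T). \tag{18}$$

Let $\alpha>1$. By Lemma 3, (9) and the monotonicity of $\varphi_\alpha$, the two residual laws have Rényi divergence at least $\sum_{j>n}\varphi_\alpha(w_j)$ for every $y^N$. Integrating $\bar p_1^{\,\alpha}\bar p_0^{\,1-\alpha}$ over the residual first therefore gives $D_\alpha(\mathsf P_x\|\mathsf Q)\le\Lambda(x)$.

We finish by Arimoto's argument [15]. Hölder's inequality gives

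$$\mathsf P_x(\mathcal D)\le\big(e^{\Lambda(x)}\mathsf Q(\mathcal D)\big)^{(\alpha-1)/\alpha}$$

for each codeword $x$ and its decoding set $\mathcal D$. Average over the messages and use concavity and (18). The probability of correct decoding is then at most $\exp\{-2T\frac{\alpha-1}\alpha(R-C_\alpha)+o(T)\}$. Optimizing over $\alpha$ proves (c). The exponent is positive because $C_\alpha\to C_{\rm u}$ as $\alpha\to1$.

### C. Rates below Capacity

We combine (8) with Haroutunian's change of measure [16]. The order varies with the codeword, as in Augustin's method [14].

Fix $0<\delta<R/2$. By Lemma 1, choose $0<\alpha_0<\alpha_*<1$ with $C_{\alpha_0}<R-\delta$ and $\frac{1-\alpha_*}{\alpha_*}C_{\alpha_*}\le\delta$. For each $\alpha\in[\alpha_0,\alpha_*]$, use the profile (4) at $\nu=\nu_\alpha$.

Under $\bar{\mathsf P}_\alpha$ the coordinates of $\mathbf r$ are independent, with means $\alpha\tau_js_j/w_j$ and variances $\tau_j/w_j\le1/\alpha_0$. Therefore

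$$D_{\alpha0}=\sum_{j\le n}\varphi_1(w_j)+\sum_j\frac{\alpha^2\tau_j\lambda_j}{2w_j^2}\,x_j^2, \tag{19}$$

$$\operatorname{Var}_\alpha L_{10}=\sum_j\Big[\frac{s_j^2\tau_j}{w_j^3}+\frac{\theta_j^2\tau_j^2}{2w_j^2}\Big]=O(T).$$

Since $L_{ab}-(a-b)L_{10}$ is constant, $L_{\alpha0}$ and $L_{\alpha1}$ also have variance $O(T)$.

The definition of the tilted law gives

$$\alpha D(\bar{\mathsf P}_\alpha\|\bar{\mathsf P}_1)+(1-\alpha)D(\bar{\mathsf P}_\alpha\|\bar{\mathsf P}_0)=(1-\alpha)D_\alpha(\bar{\mathsf P}_1\|\bar{\mathsf P}_0).$$

Subtracting the same identity for the centered scalar laws with $j>n$ yields

$$D_{\alpha1}=\frac{1-\alpha}\alpha\big(\Lambda(x)-D_{\alpha0}\big). \tag{20}$$

The functions $\alpha\mapsto D_{\alpha0}/2T$ are equicontinuous, uniformly in $x$ and $T$. To see this, note that $\log w$ and $\log\tau$ are equicontinuous in $\alpha$, uniformly in $\lambda$. Also, $\varphi_1$ is Lipschitz in $\log w$, and the coefficients of $x_j^2$ in (19) are at most $1/(2\nu_\alpha)$. We can therefore fix a finite grid from $\alpha_0$ to $\alpha_*$ on which consecutive values of $D_{\alpha0}/2T$ differ by at most $\delta$.

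At $\alpha=\alpha_0$, (18) and (20) give $D_{\alpha0}\le\Lambda(x)\le2T(R-\delta)$ for large $T$. For each codeword, let $\alpha$ be the largest grid point with $D_{\alpha0}\le2T(R-\delta)$. Then either $\alpha=\alpha_*$ or $D_{\alpha0}\ge2T(R-2\delta)$. In both cases, (18) and (20) give

$$D_{\alpha1}\le2T\big(E_{\rm sp}(R-2\delta)+\delta\big)+o(T). \tag{21}$$

Let $\mathsf W_i$ be the law of the samples under the tilted law chosen for message $i$. Apply (14) with the grid references and $\Gamma=2T(R-\delta/2)$. By (8) for $\ell_{\alpha0}$ and Chebyshev's inequality, $\frac1M\sum_i\mathsf W_i(\mathcal D_i^c)\to1$.

By (8) for $\ell_{\alpha1}$, the event $\ell_{\alpha1}\le D_{\alpha1}+T^{3/4}$ has $\mathsf W_i$-probability $1-o(1)$. Hence, for the $i$th codeword $x$,

$$\mathsf P_{x}(\mathcal D_i^c)\ge e^{-D_{\alpha1}-T^{3/4}}\big[\mathsf W_i(\mathcal D_i^c)-o(1)\big]^+ .$$

Use (21) and average over $i$. The function $E_{\rm sp}$ is convex, and it is finite on $(0,\infty)$ because $C_\alpha\to0$ as $\alpha\to0$. It is therefore continuous, and letting $\delta\to0$ proves (b). ∎

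## Appendix C: Proof of Theorem 3

The sampler produces parallel Gaussian channels with gains $\lambda_1,\dots,\lambda_n$. We use Gallager's shell ensemble [5], with one additional constraint.

**The ensemble.** Fix $\alpha>0$. In (4), choose $\nu$ so that $\nu\sum_{j\le n}\theta_j=2T\alpha P$. By Lemma 2 and monotonicity in $\nu$, this level tends to $\nu_\alpha$. Keep only the modes $j\le n$ with $w_j>1$, and let

$$\pi=\prod_j\mathcal N(0,\sigma_j^2),\qquad\sigma_j^2=\nu\theta_j/\alpha,\qquad\sum_j\sigma_j^2=2TP .$$

Let $p_x$, $q$ and $\tilde p_x$ be the densities of $\prod_j\mathcal N(s_j,1)$, $\prod_j\mathcal N(0,\tau_j)$ and $\prod_j\mathcal N(\alpha\tau_js_j/w_j,\tau_j/w_j)$. Completing the square and adding variances give

$$p_x^\alpha q^{1-\alpha}=e^{(\alpha-1)\Lambda(x)}\,\tilde p_x,\qquad\int\tilde p_x\,d\pi(x)=q, \tag{22}$$

where now $\Lambda(x)=\sum_{j\le n}\varphi_\alpha(w_j)+\alpha\|x\|^2/(2\nu)$.

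For $\alpha=1$, the input $\pi$ has mutual information $\mathbb E\Lambda(x)$. By Lemma 2 and (5), this is at least $2TC_{\rm u}-O(T\varepsilon_T)$, which proves the first claim.

Define

$$\mathcal A=\Big\{x:\ 2TP-T^{1/4}\le\|x\|^2\le2TP,\quad\Big|\sum_j\frac{x_j^2-\sigma_j^2}{w_j}\Big|\le T^{3/4}\Big\}.$$

The $\sigma_j^2$ are bounded and $\sum_j\sigma_j^4\ge(2TP)^2/n$. By the Berry–Esseen theorem, the first condition has probability of order $T^{-1/4}$. By Chebyshev's inequality, the second fails with probability $O(T^{-1/2})$. Thus $\pi(\mathcal A)\ge cT^{-1/4}$ for some $c>0$ and all large $T$. On $\mathcal A$,

$$\Lambda(x)=2TC_\alpha+o(T),\qquad\Lambda(x)\ge2TC_\alpha-O(T\varepsilon_T+T^{1/4}). \tag{23}$$

Draw the codewords independently from $\pi(\cdot\mid\mathcal A)$. Consider the decoder that seeks a unique codeword with $\log(\tilde p_x/q)>\Gamma$. Over the channel $\tilde p$, the output density is at most $q/\pi(\mathcal A)$ by (22). The mean error probability over that channel is therefore at most

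$$\Pr\big[\log(\tilde p_x/q)\le\Gamma\big]+\frac{Me^{-\Gamma}}{\pi(\mathcal A)} . \tag{24}$$

In each case below, some codebook does at least as well as the ensemble average.

**Second-order term.** Take $\alpha=1$, so that $\tilde p_x=p_x$. For $x\in\mathcal A$, the variable $\log(p_x/q)$ has mean $\Lambda(x)$ and variance

$$\sum_{j\le n}(\theta_j-\theta_j^2/2)+O(T^{3/4})=2TV+o(T).$$

It is asymptotically normal, uniformly on $\mathcal A$, by (16). Take $z<\Phi^{-1}(\epsilon)$, $\Gamma=\inf_{\mathcal A}\Lambda+z\sqrt{2TV}$ and $M=\lfloor e^{\Gamma}/T\rfloor$. Then (24) is at most $\Phi(z)+o(1)<\epsilon$, and (23) gives the claim.

**Rates below capacity.** Take $\frac12\le\alpha<1$ and $\rho=(1-\alpha)/\alpha$. Gallager's random coding bound [5, Theorem 5.6.1 and Chapter 7] states that the mean error probability under maximum-likelihood decoding is at most

$$M^\rho\int\Big(\int p_x(y)^\alpha\,d\pi(x\mid\mathcal A)\Big)^{1/\alpha}dy .$$

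By (22), this is at most $\pi(\mathcal A)^{-1/\alpha}M^\rho e^{-\rho\inf_{\mathcal A}\Lambda}$. Using (23) and optimizing over $\alpha$ gives $E_{\rm r}(R)$.

**Rates above capacity.** We follow the idea of Dueck and Körner [15] and code for an auxiliary channel. Given $\delta>0$, Lemma 1 provides $\alpha>1$ with $R_\alpha=R+\delta$.

With input $\pi$ and channel $\tilde p$, the variable $\log(\tilde p_x/q)$ has mean $\frac12\sum_{j\le n}\log w_j=2TR_\alpha+o(T)$ and variance $\sum_{j\le n}(1-1/w_j)\le n$. Even after conditioning on $\mathcal A$, it is within $T^{3/4}$ of that mean with probability $1-O(T^{-1/4})$. With $\Gamma=2T(R+\delta/2)$, the bound (24) therefore tends to zero.

By (22),

$$\log\frac{p_x}{\tilde p_x}=\frac{\alpha-1}\alpha\Big(\Lambda(x)-\log\frac{\tilde p_x}q\Big).$$

Change measure on the event that decoding is correct and the above concentration holds. Over the true channel, decoding is then correct with probability at least

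$$\exp\Big\{-2T\,\frac{\alpha-1}\alpha(R+\delta-C_\alpha)-o(T)\Big\}\ge e^{-2T(E_{\rm sc}(R)+\delta)-o(T)} .$$

Letting $\delta\to0$ completes the proof. ∎

## Appendix D: Proofs of Lemmas 1 and 2

### A. Proof of Lemma 1

We have $\varphi_\alpha'(w)=\theta/(2w)$ and $\varphi_\alpha(w)\le\frac12\log w\le\nu\gamma/2$. The derivative in $\nu$ of the objective in (5) is

$$\frac1{2\nu^2}\Big(\nu\int_{B_{\rm m}}\theta\,df-\alpha P\Big).$$

The function $(\nu/\alpha)\int_{B_{\rm m}}\theta\,df$ is jointly continuous and runs from $0$ to $\infty$ as $\nu$ does. Where positive, it is strictly increasing in $\nu$ and strictly decreasing in $\alpha$. Hence $\nu_\alpha$ is unique, continuous and strictly increasing, and $\nu_\alpha\ge\alpha P/f_s$.

Dominated convergence gives the continuity of $C_\alpha$ and $R_\alpha$. The monotonicity and unboundedness of $R_\alpha$ follow from those of $\nu_\alpha$. At $\alpha=1$ the root equation is the water-filling equation, and $\varphi_1(w)+\theta/2=\frac12\log w$ gives $C_1=R_1=C_{\rm u}$. Taking $\nu=\sqrt\alpha$ in (5) gives $C_\alpha\le\frac12\sqrt\alpha\,(\|\gamma\|_1+P)$.

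Finally, put $\alpha=1/(1+\rho)$. For fixed $\nu$, the derivative in $\rho$ of $\rho$ times the objective in (5) is

$$\frac12\int_{B_{\rm m}}(\log w-\alpha\theta)\,df+\frac{\alpha^2P}{2\nu}.$$

This equals $R_\alpha$ at $\nu=\nu_\alpha$. Since the minimizer is continuous, the envelope theorem gives $\frac d{d\rho}(\rho C_\alpha)=R_\alpha$. If $R\ge R_{1/2}$, then $\rho(C_\alpha-R)$ is nonincreasing for $\rho\ge1$. Hence $E_{\rm r}(R)=E_{\rm sp}(R)$. ∎

### B. Proof of Lemma 2

This is a quantitative form of the Kac–Murdock–Szegő theorem, and we use Berezin's convexity argument [18]. Taylor's formula gives

$$F(\max\{1,u\})=F'(1)[u-1]^++\int_1^\infty F''(c)\,[u-c]^+dc .$$

It therefore suffices to treat the functions $[\lambda-c]^+$, uniformly in $c\ge0$. Put

$$\Sigma_T(c)=\frac1{2T}\sum_j[\lambda_j-c]^+,\qquad\Sigma(c)=\int[\gamma-c]^+df,$$

and let $\hat v_j=\mathcal Fv_j$. Expanding $e^{2\pi\mathrm ift}$ on $[-T,T]$ in the basis $\{v_j\}$ gives

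$$\sum_j|\hat v_j(f)|^2=2T,\qquad(\gamma*k_T)(f)=\frac1{2T}\sum_j\lambda_j|\hat v_j(f)|^2 .$$

Also $\lambda_j=\int\gamma|\hat v_j|^2df$ and $\int|\hat v_j|^2df=1$. Jensen's inequality applied to these two averages gives

$$\int[\gamma*k_T-c]^+df\le\Sigma_T(c)\le\Sigma(c).$$

Thus $|\Sigma_T(c)-\Sigma(c)|\le\|\gamma-\gamma*k_T\|_1$. To restrict to the best modes, use

$$\frac1{2T}\sum_{j\le n}[\lambda_j-c]^+=\min_{b\ge0}\Big\{\frac n{2T}\,b+\Sigma_T(c+b)\Big\},$$

$$\int_{B_{\rm m}}[\gamma-c]^+df=\min_{b\ge0}\big\{f_sb+\Sigma(c+b)\big\}.$$

The minima are attained at $[\lambda_n-c]^+$ and $[\gamma_*-c]^+$, both of which are at most $2\|\gamma\|_1/f_s$. Since $|n/2T-f_s|\le1/2T$, the two minima differ by at most $\|\gamma-\gamma*k_T\|_1+\|\gamma\|_1/(f_sT)$. ∎

## References

[1] Y. Chen, A. J. Goldsmith and Y. C. Eldar, "Channel capacity under sub-Nyquist nonuniform sampling," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014; arXiv:1204.6049.

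[2] Y. Chen, Y. C. Eldar and A. J. Goldsmith, "Shannon meets Nyquist: Capacity of sampled Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 59, no. 8, 2013.

[3] Y. Chen, A. J. Goldsmith and Y. C. Eldar, "On the minimax capacity loss under sub-Nyquist universal sampling," arXiv:1304.7751.

[4] A. Kipnis, Y. C. Eldar and A. J. Goldsmith, "Fundamental distortion limits of analog-to-digital compression," arXiv:1601.06421.

[5] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[6] J. F. Traub, G. W. Wasilkowski and H. Woźniakowski, *Information-Based Complexity*. Academic Press, 1988.

[7] P. Indyk, E. Price and D. P. Woodruff, "On the power of adaptivity in sparse recovery," *Proc. FOCS*, 2011.

[8] E. Price and D. P. Woodruff, "Lower bounds for adaptive sparse recovery," arXiv:1205.3518; E. Arias-Castro, E. J. Candès and M. Davenport, "On the fundamental limits of adaptive sensing," arXiv:1111.4646.

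[9] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[10] M. Takeoka and S. Guha, "Capacity of optical communication in loss and noise with general quantum Gaussian receivers," arXiv:1401.5132.

[11] S. L. Fong and V. Y. F. Tan, "A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback," arXiv:1703.05932.

[12] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010; "Dispersion of Gaussian channels," *Proc. ISIT*, 2009.

[13] P. M. Ebert, *Error Bounds for Parallel Communication Channels*. MIT Research Laboratory of Electronics, 1966.

[14] B. Nakiboğlu, "The Augustin capacity and center," arXiv:1803.07937; "The sphere packing bound for memoryless channels," arXiv:1804.06372.

[15] S. Arimoto, "On the converse to the coding theorem for discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 19, 1973; G. Dueck and J. Körner, "Reliability function of a discrete memoryless channel at rates above capacity," *ibid.*, vol. 25, 1979; Y. Oohama, "The optimal exponent function for the additive white Gaussian noise channel at rates above the capacity," *Proc. ISIT*, 2017.

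[16] E. A. Haroutunian, "Estimates of the error probability exponent for a semicontinuous memoryless channel," *Probl. Inf. Transm.*, vol. 4, 1968.

[17] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.

[18] M. Kac, W. L. Murdock and G. Szegő, "On the eigen-values of certain Hermitian forms," *J. Rational Mech. Anal.*, vol. 2, 1953; F. A. Berezin, "Covariant and contravariant symbols of operators," *Math. USSR Izv.*, vol. 6, 1972.
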